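# The exact second-order expressive power of Intuitionistic Unitary Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamiroy, Valiron and Vilmart proved that their logic IULL preserves unitarity and defines every first-order unitary. We strengthen both results. Proofs preserve unitarity *completely*, at all orders and for all connectives. We characterise the definable second-order processes exactly. With ancillas, they are precisely the quantum circuits with quantum control of causal order (QC-QCs). Ancillas are unnecessary for unitary processes with at most two slots, but we exhibit a unitary QC-QC with three qubit slots that needs one. Finally, it is undecidable whether an uninitialised ancilla suffices.

## 1. Introduction

### 1.1 Setting

Hilbert spaces are finite-dimensional, $L(H,H')$ denotes the linear maps, and tensor factors of the identity are often omitted. The terms of IULL [1] are

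$$A,B::=1\mid a\mid A\boxtimes B\mid A\oplus B,\qquad \sigma,\tau::=A\rightsquigarrow B\mid\sigma\otimes\tau\mid\sigma\multimap\tau\mid\sigma\,\&\,\tau .$$

We identify a ground term $A$ with its Hilbert space. The term $A\rightsquigarrow B$ is the type of unitaries. The four kinds of higher term have spaces $L(A,B)$, $\mathcal V_\sigma\otimes\mathcal V_\tau$, $L(\mathcal V_\sigma,\mathcal V_\tau)$ and $\mathcal V_\sigma\oplus\mathcal V_\tau$, where $\mathcal V_\sigma$ is the space of $\sigma$.

Let $N=\{1,\dots,n\}$, $n\ge1$, be a set of *slots*. Slot $k$ has input $A_k$ and output $B_k$ of equal dimension $d_k$, as is necessary for $A_k\rightsquigarrow B_k$ to have values. Write $A_K=\bigotimes_{k\in K}A_k$, and similarly for other families of spaces. A *process* is a multilinear map

$$T:\prod_k L(A_k,B_k)\to L(P,F).$$

It extends linearly to arguments $U_k:A_k\otimes X_k\to B_k\otimes Y_k$ with environments $X_k,Y_k$. It is a *unitary process* [5] if all these extensions send unitaries to unitaries. Inserting a swap in every slot gives

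$$\hat T=\sum_{a,b}T(|b_1\rangle\langle a_1|,\dots,|b_n\rangle\langle a_n|)\otimes|a\rangle\langle b|\ :\ P\otimes B_N\to F\otimes A_N,$$

which determines $T$. The *process matrix* of $T$ is the Choi matrix of $\rho\mapsto\hat T\rho\hat T^\dagger$.

We call $T$ *definable* if it is the semantics of an IULL proof of

$$A_1\rightsquigarrow B_1,\dots,A_n\rightsquigarrow B_n\vdash_L P\rightsquigarrow F,$$

with ground terms built from $1,\oplus,\boxtimes$. Our non-definability proofs also apply when literals are allowed.

### 1.2 Previous results

The paper [1] proves coherence, meaning preservation of unitarity without environments. It also proves cut elimination and completeness for unitaries, which is the case of no slots, and it defines several examples. It leaves open complete preservation of unitarity, whose formulation is unclear at higher orders and for $\otimes$ and $\&$. It states without proof that the Lugano process is not definable.

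Unitary combs, and unitary processes with two slots, have ancilla-free unitary decompositions [3, 4]. QC-QCs were introduced and characterised in [2], where they are realised with ancillas and isometries. They also have routed circuit decompositions [6].

For other calculi, soundness in causal models is proved in [7, 8]. The language of [8] is shown there to express a subclass of QC-QCs. The supermaps definable in [7] are conjectured there to be QC-QCs.

### 1.3 New results

Fix any family $(X_k,Y_k)_{k\in\mathcal R}$ of pairs of nonzero Hilbert spaces. For finite $S\subseteq\mathcal R$, define $\mathfrak U_S(\sigma)\subseteq\mathcal V_\sigma\otimes L(X_S,Y_S)$ as follows.

- $\mathfrak U_S(A\rightsquigarrow B)$ consists of the unitaries $A\otimes X_S\to B\otimes Y_S$.
- $\mathfrak U_S(\sigma\otimes\tau)$ consists of the $f\otimes g$ with $f\in\mathfrak U_{S_1}(\sigma)$, $g\in\mathfrak U_{S_2}(\tau)$ and $S=S_1\sqcup S_2$.
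- $\mathfrak U_S(\sigma\,\&\,\tau)=\mathfrak U_S(\sigma)\times\mathfrak U_S(\tau)$.
- $s\in\mathfrak U_S(\sigma\multimap\tau)$ if $s(f)\in\mathfrak U_{S\cup S'}(\tau)$ for every $S'$ disjoint from $S$ and every $f\in\mathfrak U_{S'}(\sigma)$. In $s(f)$, the environment factors are tensored.

**Theorem 1 (complete coherence).** Let $\pi$ prove $\sigma_1,\dots,\sigma_r\vdash_L\tau$. If $f_i\in\mathfrak U_{S_i}(\sigma_i)$ and the $S_i$ are disjoint, then $[\![\pi]\!](f_1\otimes\dots\otimes f_r)\in\mathfrak U_{\bigcup S_i}(\tau)$.

The case $\mathcal R=\emptyset$ is the coherence theorem of [1]. The new condition is strictly stronger. For example, transposition preserves unitaries, but the partial transpose of a swap has rank one.

**Theorem 2 (exact expressive power).** Flows are defined in Section 5 by linear and positivity conditions involving $\hat T$.

1. A process is definable if and only if it is unitary and has a flow consisting of projections. For $n\le2$, every unitary process is definable.
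2. A unitary process $T$ is a QC-QC if and only if some definable $\tilde T$ satisfies
$$\tilde T(U)(|0\rangle\otimes\xi)=|0\rangle\otimes T(U)\xi\quad\text{for all }U,\xi .$$
An ancilla of $n+\lceil\log_2n\rceil$ qubits suffices, whatever the dimensions.
3. An arbitrary process matrix on these slots is a QC-QC if and only if it arises from a definable process by initialising an input factor and discarding an output factor.

QC-QCs violate no causal inequality [2], whereas the Lugano process does [12]. Hence the Lugano process is not definable, even with ancillas.

**Theorem 3 (three slots can require an ancilla).** There is a unitary QC-QC $T$ with three qubit slots and $\dim P=16$ that is not definable. One initialised qubit, as in Theorem 2(2), makes it definable. No uninitialised ancilla does, even approximately: for all $m\ge1$ and all definable $T'$ of the same type as $T\otimes1_m$,

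$$\|\hat T'-\hat T\otimes1_m\|\ge1/60$$

in operator norm.

Thus the ancilla-free decompositions of [3, 4] do not extend to three slots, even for QC-QCs and even when dynamical coherent control of the order is allowed.

**Theorem 4 (undecidability).** Given a unitary QC-QC $T$ with 50 slots and cyclotomic matrix entries, it is undecidable whether $T\otimes1_m$ is definable for some $m\ge1$.

We do not use cut elimination. We do not claim completeness above second order, or optimality of the ancilla bound or of the constants $1/60$ and $50$.

## 2. The rules of IULL

A *world* $(\Phi;\Gamma)$ consists of a list $\Phi$ of labelled higher terms and a list $\Gamma$ of ground terms. A sequent $\Omega\vdash_UC$ has a nonempty list $\Omega=(\Phi_i;\Gamma_i)_i$ of worlds, and also a set of *promises*, described below. A proof denotes one linear map $\mathcal V_{\Phi_i}\to L(\Gamma_i,C)$ for each world. Lists of terms denote tensor products.

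We group the rules of [1] as follows. Replacements are read from conclusion to premise.

**(R0) Axioms.** The axioms $(\emptyset;A)\vdash_UA$ and $(\emptyset;\emptyset)\vdash_U1$ denote identities.

**(R1) Constant rules.** Worlds or terms may be exchanged. The left rules delete $1$, replace $A\boxtimes B$ by $A,B$, or replace $(\Phi;A\oplus B,\Gamma)$ by $(\Phi;A,\Gamma)\mid(\Phi;B,\Gamma)$. These act by the canonical isomorphisms. The phase rule multiplies one world by $e^{i\theta}$. The rotation rule replaces $(\Phi;\Gamma)\mid(\Phi;\Gamma)$ by $(\Phi;1\oplus1,\Gamma)$ and acts by a real plane rotation.

**(R2) Right rules.** From $\Omega_1\vdash_UA$ and $\Omega_2\vdash_UB$, infer $\Omega_1\mid\Omega_2\vdash_UA\oplus B$ or $\Omega_1\times\Omega_2\vdash_UA\boxtimes B$. Here $\times$ concatenates every pair of worlds. The rules act by direct sum and tensor product.

**(R3) Application.** From $(\Phi_i;\Gamma_i)_i\vdash_UA$ and $(\Psi;B,\Delta)\mid\Omega\vdash_UC$, infer

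$$(\Phi_i,(A\rightsquigarrow B)^\lambda,\Psi;\Gamma_i,\Delta)_i\mid\Omega\vdash_UC.$$

This applies the first premise, then the value of $\lambda$, then the second premise. The ground cut is the same rule with $A=B$ and without $\lambda$.

**(R4) Components.** Replace $(\sigma\otimes\tau)^\lambda$ by $\sigma^{\otimes_1\lambda},\tau^{\otimes_2\lambda}$, or replace $(\sigma_1\,\&\,\sigma_2)^\lambda$ by its projection $\sigma_i^{\oplus_i\lambda}$.

**(R5) Higher application and cut.** Let $\pi'$ prove $\Phi\vdash_L\sigma$. One may replace $\Phi,(\sigma\multimap\tau)^\lambda$ by $\tau^\mu$, with $\mu$ fresh, applying the value of $\lambda$ to the output of $\pi'$. This records a promise $(\Phi,\pi',\lambda,\mu)$, and a second rule repeats any recorded replacement. The higher cut uses $\pi'$ to replace $\Phi$ by a fresh $\sigma^\mu$ in several worlds. A label is fresh if its underlying literal does not occur in the conclusion.

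The rules for $\vdash_L$ are exchange, cut, and the usual intuitionistic linear rules for $\otimes,\multimap,\&$, with their usual linear semantics. One further rule infers $\Phi\vdash_LA\rightsquigarrow B$ from $(\Phi;A)\vdash_UB$, when the labels are distinct literals and there are no promises.

## 3. A general soundness lemma

We use resource-indexed logical predicates, a standard technique for linear type theories (see [14]).

Fix a set $\mathcal R$ of *resources* and finite-dimensional vector spaces $D_k$, $k\in\mathcal R$. A *graded space* is a Hilbert space with an orthogonal decomposition $H=\bigoplus_SH_S$ over finite sets $S\subseteq\mathcal R$. The degree $S$ records the resources not yet used. Write $G[S]$ for a Hilbert space $G$ placed in degree $S$.

A *graded operator* $t:H\to H'$ is a family

$$t_{S',S}\in L(H_S,H'_{S'})\otimes D_{S\setminus S'}\qquad(S'\subseteq S).$$

Graded operators compose by matrix multiplication, tensoring the coefficients. Suppose $R$ is disjoint from every degree occurring in $H$ or $H'$. Then $t\otimes1_{G[R]}$ denotes the graded operator with component $t_{S',S}\otimes1_G$ from degree $S\cup R$ to degree $S'\cup R$.

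A class of graded operators is *admissible* if it contains all degree-preserving unitaries and is closed under composition, direct sums and the operations $t\mapsto t\otimes1_{G[R]}$. We need two examples.

**Environments.** Let $D_k=L(X_k,Y_k)$. If a finite set $I$ contains all degrees that occur, then $t$ induces an ordinary operator

$$\bigoplus_SH_S\otimes X_S\otimes Y_{I\setminus S}\longrightarrow\bigoplus_SH'_S\otimes X_S\otimes Y_{I\setminus S}.$$

This construction respects composition and direct sums. Enlarging $I$, or tensoring with $1_{G[R]}$, changes only identity factors. So the $t$ that induce unitaries form an admissible class.

**Circuits.** Let $\mathcal R=N$ and $D_k=L(A_k,B_k)^*$, so that coefficients are multilinear functions of the $U_k$. A *call* to slot $k\in S$ is the graded operator

$$(U_k\otimes1_M)\oplus1_H:\ (A_k\otimes M)[S]\oplus H\longrightarrow(B_k\otimes M)[S\setminus k]\oplus H.$$

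A *circuit* is a composite of calls and degree-preserving unitaries. Circuits are closed under direct sums because $t\oplus t'=(t\oplus1)(1\oplus t')$. Every degree occurring along a circuit is contained in a degree occurring in its source. Tensoring with $1_{G[R]}$ can therefore be done generator by generator. So circuits form an admissible class.

For an admissible class $\mathfrak C$, let $\mathfrak C_S(A\rightsquigarrow B)$ be the set of its operators $A[S]\to B[\emptyset]$. Define $\mathfrak C_S(\sigma)\subseteq\mathcal V_\sigma\otimes D_S$ for the other connectives by the clauses of Section 1.3.

**Lemma 5.** Theorem 1 holds with any admissible class $\mathfrak C$ in place of $\mathfrak U$.

*Proof.* A *valuation* of a $\vdash_U$ sequent assigns a set $S_\lambda$ and a value $v_\lambda\in\mathfrak C_{S_\lambda}(\sigma)$ to each labelled term $\sigma^\lambda$. This includes the terms in promises and all iterated $\otimes$- and $\&$-components. For a list $\Phi$, write $S_\Phi$ for the union of its sets and $v_\Phi$ for the tensor product of its values. We require four conditions.

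- Within each world, the sets $S_\lambda$ are disjoint.
- For a tensor, $S_\lambda=S_{\otimes_1\lambda}\sqcup S_{\otimes_2\lambda}$ and $v_\lambda=v_{\otimes_1\lambda}\otimes v_{\otimes_2\lambda}$.
- For $\&$, both components have the set $S_\lambda$, and $v_\lambda$ is the pair of their values.
- For a promise $(\Phi,\pi',\lambda,\mu)$, the set $S_\mu$ is the disjoint union of $S_\lambda$ and the sets of $\Phi$, and $v_\mu=v_\lambda([\![\pi']\!]v_\Phi)$.

By the definition of $\mathfrak C_S$, any value can be extended to the components of its term.

Evaluating the maps denoted by a proof at the $v_{\Phi_i}$ gives a graded operator

$$t:\bigoplus_i\Gamma_i[S_{\Phi_i}]\to C[\emptyset].$$

We prove by simultaneous induction on proofs that the lemma holds for $\vdash_L$, and that $t\in\mathfrak C$ for every valuation of a $\vdash_U$ sequent. Unless a fresh label is introduced, a valuation of the conclusion restricts to valuations of the premises. Let $t_1,t_2$ be the operators of the premises.

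For (R0), $t$ is an identity. For (R1), $t$ is $t_1$ composed with a degree-preserving unitary. In the rotation rule, this uses that the two worlds have the same labels, hence the same degree and values.

For (R2), $t=t_1\oplus t_2$ or

$$t=(t_1\otimes1_{B[\emptyset]})\circ\bigoplus_i\bigl(1_{\Gamma_i[S_{\Phi_i}]}\otimes t_2\bigr),$$

where $i$ ranges over $\Omega_1$. The required disjointness holds because every pair of premise worlds forms a world of the conclusion.

For application, put $u=v_\lambda\circ(t_1\otimes1_{\mathbb C[S_\lambda]})$. Then

$$t=t_2\circ\bigl((u\otimes1_{\Delta[S_\Psi]})\oplus1\bigr).$$

Disjointness again comes from the worlds of the conclusion. For the ground cut, take $u=t_1$.

For (R4), and for the use of a recorded promise, the valuation conditions give $t=t_1$. For a new promise, extend the valuation by $v_\mu=v_\lambda([\![\pi']\!]v_\Phi)$ and $S_\mu=S_\lambda\cup S_\Phi$. For a higher cut, use $v_\mu=[\![\pi']\!]v_\Phi$ and $S_\mu=S_\Phi$. The induction hypothesis for $\pi'$ shows that these values are allowed, and freshness prevents conflicts. The $\vdash_U$ premise then has the same operator as the conclusion.

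It remains to treat $\vdash_L$. For the rule introducing $A\rightsquigarrow B$, the given $f_i$ define a valuation because the labels are distinct literals. The left rules replace an input by its two factors, by one projection, or by the result of an application. The new inputs satisfy their predicates and still have disjoint resource sets. The right rules follow directly from the three defining clauses. Cut substitutes one induction hypothesis into the other, and exchange is immediate. ∎

Taking the environment class proves **Theorem 1**. In particular, every definable process is unitary.

## 4. Definable processes are circuits

A *layered circuit* has a Hilbert space $M_{K,k}$, possibly zero, for each $K\subseteq N$ and $k\notin K$. We view $(K,k)$ as an edge from $K$ to $K\cup k$. Put

$$H_K^{\rm in}=\bigoplus_{k\in K}B_k\otimes M_{K\setminus k,k},\qquad H_K^{\rm out}=\bigoplus_{l\notin K}A_l\otimes M_{K,l},$$

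except that $H_\emptyset^{\rm in}=P$ and $H_N^{\rm out}=F$. Each vertex carries a unitary $V_K:H_K^{\rm in}\to H_K^{\rm out}$. The process runs level by level from $\emptyset$ to $N$, applying $V_K$ at each vertex and $U_k\otimes1$ on each edge $(K,k)$.

**Proposition 6.** The following are equivalent for a process $T$.

- (a) $T$ is definable.
- (b) $T$ is a circuit $P[N]\to F[\emptyset]$.
- (c) $T$ is a layered circuit.

*Proof.* (a)⇒(b). Apply Lemma 5 to the class of circuits. As the $k$-th input, take the call $U_k:A_k[\{k\}]\to B_k[\emptyset]$.

(b)⇒(a). Two facts about a literal-free ground term $A$ follow by induction on $A$. The left rules split $(\Phi;A)$ into $\dim A$ copies of $(\Phi;\emptyset)$. The right rules derive $A$ from $\dim A$ copies of $(\emptyset;\emptyset)$. Both act by bijections of the standard bases.

Let $\Phi_S$ list the hypotheses of the slots in $S$. Represent a graded space $H$ by one world $(\Phi_S;\emptyset)$ for each vector in an orthonormal basis of $H_S$. We show that every circuit $H\to F[\emptyset]$ is denoted by a proof with these worlds.

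The second fact gives the identity of $F[\emptyset]$. We can precompose with any degree-preserving unitary. Indeed, (R1) supplies permutations, phases and real plane rotations among worlds of equal degree, and these generate each unitary group.

We can also precompose with a call in which $M=\mathbb C$. Use (R3), deriving $A_k$ by the second fact and splitting $B_k$ by the first. A general call is a sequence of these. Finally, split $P$ and introduce $P\rightsquigarrow F$.

(c)⇒(b). Give the spaces at vertex $K$ the degree $N\setminus K$.

(b)⇒(c). We show that every circuit $H\to F[\emptyset]$ has a layered form with external inputs at all vertices:

$$H_K^{\rm in}=H_{N\setminus K}\oplus\bigoplus_{k\in K}B_k\otimes M_{K\setminus k,k}.$$

For the identity, take all $M_{K,k}=0$. Precomposition with a degree-preserving unitary is absorbed into the $V_K$. To precompose with a call on $(A_k\otimes M)[S]$, put $K=N\setminus S$. Replace $M_{K,k}$ by $M_{K,k}\oplus M$, and $V_K$ by $V_K\oplus1_{A_k\otimes M}$. The former external input $B_k\otimes M$ at $K\cup k$ now arrives along this edge. Taking $H=P[N]$ gives (c). ∎

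## 5. Flows and the proof of Theorem 2

Regard $\mathcal M_K=L(P\otimes B_K)$ as a subalgebra of $L(P\otimes B_N)$. A process matrix is the Choi matrix of a channel from $P\otimes B_N$ to $F\otimes A_N$. Let $\alpha$ be the restriction of its adjoint to $L(A_N)$. For a unitary process,

$$\alpha(x)=\hat T^\dagger x\hat T$$

is a unital $*$-homomorphism.

We use three published results.

**QC-QCs** [2, Prop. 7]. A process matrix is a QC-QC if and only if there are completely positive (CP) maps $\phi_{K,k}:L(A_{K\cup k})\to\mathcal M_K$, for $k\notin K$, such that

$$\sum_{k\in K}\phi_{K\setminus k,k}(x)=\sum_{l\notin K}\phi_{K,l}(x)\qquad(K\subseteq N,\ x\in L(A_K)).\tag{Q}$$

For $K=\emptyset$, $x$ is a scalar and the left side means $x\cdot1$. For $K=N$, the right side means $\alpha(x)$. The matrices $W_{(K,k)}$ of [2] are the Choi matrices of the adjoints of these maps.

**Radon–Nikodym** [9, Thm. 1.4.2]. If $\alpha$ is a unital $*$-representation and both $\phi$ and $\alpha-\phi$ are CP, then $\phi(1)$ commutes with the range of $\alpha$, and $\phi(x)=\alpha(x)\phi(1)$.

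**At most two slots** [3]. A one-slot unitary process has the form $V_1(U\otimes1)V_0$ with $V_0,V_1$ unitary. A two-slot unitary process is a direct sum

$$V_2(U_2\otimes1)V_1(U_1\otimes1)V_0\ \oplus\ V_2'(U_1\otimes1)V_1'(U_2\otimes1)V_0'$$

with all $V_i,V_i'$ unitary, where one summand may be absent.

**Definition.** A *flow* of a unitary process is a family of positive operators $E_{K,k}$ on $P\otimes B_N$, for $k\notin K$, satisfying

$$E_{K,k}\,\alpha(x)=\alpha(x)\,E_{K,k}\in\mathcal M_K\qquad(x\in L(A_{K\cup k})),\tag{F1}$$

$$\sum_{k\in K}E_{K\setminus k,k}=\sum_{l\notin K}E_{K,l}\qquad(K\subseteq N).\tag{F2}$$

The two empty sums in (F2) are read as $1$. The flow is *sharp* if every $E_{K,k}$ is a projection.

**Lemma 7.** For a unitary process, the solutions of (Q) are exactly the maps $\phi_{K,k}(x)=\alpha(x)E_{K,k}$ with $E$ a flow.

*Proof.* Given a flow, these maps are CP by (F1) and satisfy (Q) by (F2).

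Conversely, assume (Q). Fix $(K,k)$ and restrict all maps to $L(A_{K\cup k})$. Put

$$\Sigma_m=\sum_{J\supseteq K\cup k,\ |J|=m}\ \sum_{j\in J}\phi_{J\setminus j,j}.$$

For $m<n$, (Q) rewrites $\Sigma_m$ as the sum of $\phi_{J,l}$ over the same sets $J$ and all $l\notin J$. This is a subsum of $\Sigma_{m+1}$. Also, $\phi_{K,k}$ is a term of $\Sigma_{|K|+1}$, and $\Sigma_n=\alpha$. Hence $\alpha-\phi_{K,k}$ is CP.

The Radon–Nikodym theorem now gives (F1) for $E_{K,k}=\phi_{K,k}(1)$. Setting $x=1$ in (Q) gives (F2). ∎

**Lemma 8.** A layered circuit has a sharp flow.

*Proof.* Insert swaps and cut the circuit along the edges $(K,k)$ with $|K|=m$. This factors $\hat T$ into two unitaries through

$$\bigoplus_{|K|=m,\ k\notin K}M_{K,k}\otimes A_{K\cup k}\otimes B_{N\setminus K}.$$

Let $R_{K,k}$ be the components of the first unitary and $R'_{K,k}$ those of the second. Then $R_{K,k}=(R'_{K,k})^\dagger\hat T$, and $E_{K,k}=R_{K,k}^\dagger R_{K,k}$ is a projection.

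The map $R_{K,k}$ does not touch the wires $B_{N\setminus K}$, and $R'_{K,k}$ does not touch the wires $A_{K\cup k}$. The second statement gives $R_{K,k}\alpha(x)=xR_{K,k}$ for $x\in L(A_{K\cup k})$. Using this identity and its adjoint,

$$E_{K,k}\alpha(x)=R_{K,k}^\dagger xR_{K,k}=\alpha(x)E_{K,k}.$$

This lies in $\mathcal M_K$ by the first statement. Unitarity of $V_K$ gives (F2). ∎

The next lemma adapts the realisation argument of [2].

**Lemma 9.** Let $W:P\otimes B_N\to F\otimes A_N$ be an isometry, and suppose (Q) holds for $\alpha(x)=W^\dagger xW$. Choose Stinespring representations

$$\phi_{K,k}(x)=r_{K,k}^\dagger xr_{K,k},\qquad r_{K,k}:P\otimes B_K\to M_{K,k}\otimes A_{K\cup k}.$$

Define maps from $P\otimes B_K$ to $H_K^{\rm in}\otimes A_K$ and to $H_K^{\rm out}\otimes A_K$ by

$$r_K^{\rm in}=(r_{K\setminus k,k}\otimes1_{B_k})_{k\in K},\qquad r_K^{\rm out}=(r_{K,l})_{l\notin K},$$

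except that $r_\emptyset^{\rm in}=1$ and $r_N^{\rm out}=W$.

(a) If all $r_K^{\rm in}$ and $r_K^{\rm out}$ are surjective, then $W=\hat T'$ for a layered circuit $T'$.

(b) Let $c\ge n2^{n-1}$ be an integer. Let $q$ be a common multiple of the $d_k$ that is at least $\dim P$, $\dim F$ and every $d_k\dim M_{K,k}$. For any isometric embeddings of $P$ and $F$ in $\mathbb C^{cq}$, there is a layered circuit $T'$ on $\mathbb C^{cq}$ such that $\hat T'$ restricts to $W$.

*Proof.* Condition (Q) says that $(r_K^{\rm in})^\dagger xr_K^{\rm in}=(r_K^{\rm out})^\dagger xr_K^{\rm out}$. Take $x=|a\rangle\langle a'|$. It follows that the two families of vectors

$$(1\otimes\langle a|)r_K^{\rm in}\xi,\qquad(1\otimes\langle a|)r_K^{\rm out}\xi,$$

indexed by $a$ and $\xi$, have the same Gram matrix. So there is a unitary $V_K$ between their spans with

$$(V_K\otimes1_{A_K})\,r_K^{\rm in}=r_K^{\rm out}.$$

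In case (a), the spans are all of $H_K^{\rm in}$ and $H_K^{\rm out}$.

In case (b), the Boolean lattice has $n2^{n-1}$ edges. Choose $c$ paths from $\emptyset$ to $N$, with repetitions allowed, that cover every edge. If $c_{K,k}$ of them use $(K,k)$, enlarge $M_{K,k}$ to dimension $c_{K,k}q/d_k$. Enlarge $P$ and $F$ to $\mathbb C^{cq}$. Now $H_K^{\rm in}$ and $H_K^{\rm out}$ both have dimension $q$ times the number of paths through $K$. Hence $V_K$ extends to a unitary between them.

In either case, run the resulting circuit with swaps on an input in the original space $P\otimes B_N$. By induction on $|K|$, the component entering $K$ is given by $r_K^{\rm in}\otimes1_{B_{N\setminus K}}$, and the component leaving it by $r_K^{\rm out}\otimes1_{B_{N\setminus K}}$. At $K=N$, the output is given by $W$. ∎

### Proof of Theorem 2

Let $E$ be a flow of a unitary process. By (F1), the support of $E_{K,k}$ in $P\otimes B_K$ carries a unital representation of $L(A_{K\cup k})$, induced by $\alpha$ and commuting with $E_{K,k}$. Identify this support with $M_{K,k}\otimes A_{K\cup k}$ accordingly. Then $r_{K,k}=E_{K,k}^{1/2}$, viewed as a map onto the support, is a Stinespring operator for $\alpha(\cdot)E_{K,k}$. Comparing dimensions gives

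$$d_k\dim M_{K,k}\le\dim P.\tag{1}$$

*Part 1.* A definable process is unitary by Theorem 1. It has a sharp flow by Proposition 6 and Lemma 8.

Conversely, let $E$ be sharp. By (F2), the projections at each level sum to $1$, so they are mutually orthogonal. The $r_{K,k}$ at one level are thus coisometries with orthogonal initial projections. Hence all $r_K^{\rm in}$ and $r_K^{\rm out}$ are surjective; this includes $r_N^{\rm out}=\hat T$, which is unitary. Lemma 9(a) and Proposition 6 show that $T$ is definable.

For $n\le2$, the decompositions of [3] are circuits.

*Part 2.* If $T$ is a QC-QC, it has a flow by Lemma 7. Fix unitaries in all slots except $k$. The one-slot decomposition then shows that $d_k$ divides $\dim P=\dim F$. By (1), Lemma 9(b) applies with $q=\dim P$ and $c=2^{n+\lceil\log_2n\rceil}$. Use the embeddings $\xi\mapsto|0\rangle\otimes\xi$.

*Part 3.* Dilate the channel of the given QC-QC to an isometry $W$ with future space $F\otimes G$. Apply Lemma 9(b) with $q$ a sufficiently large common multiple of the $d_k$, $\dim P$ and $\dim(F\otimes G)$. Both embeddings can then be taken of the form $\xi\mapsto|0\rangle\otimes\xi$. Discard $G$ and the output ancilla.

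For the converses in Parts 2 and 3, a definable process satisfies (Q) by Part 1 and Lemma 7. Initialising an ancilla compresses $\alpha$ by an isometry on the past space, and compressing every $\phi_{K,k}$ in the same way preserves (Q). Discarding part of the future does not change $\alpha$. ∎

For algebraic matrix entries, the existence of a flow is a semidefinite feasibility problem, and the existence of a sharp flow is a system of real polynomial equations. Definability with an initialised ancilla, and with no ancilla, are therefore both decidable.

## 6. Voting processes and the proof of Theorem 3

We combine the voting rule of the Lugano process [12] with measurements that exclude a given state [13].

Let $n\ge3$. Give $A_k$ and $B_k$ bases indexed by $N\setminus k$, so that each slot outputs a vote for another slot. A basis vector $b$ of $B_N$ *elects* $k$ if $b_j=k$ for all $j\ne k$. Let $\nu_k$ project onto the span of these vectors. It acts trivially on $B_k$. The $\nu_k$ are mutually orthogonal, because a third voter cannot vote for two candidates.

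Order the basis of $A_k$ cyclically and put $\omega=e^{2\pi i/(n-1)}$. Let $x_k$ be the cyclic shift on $A_k$, and let $Z_k=\operatorname{diag}(1,\omega,\dots,\omega^{n-2})$. Then $Z_k^\dagger x_kZ_k=\bar\omega x_k$.

Let $z=(z_1,\dots,z_n)$ be any projections on a Hilbert space $C$. Put $y_k=1-z_k$ and $\Pi_k=y_k\otimes\nu_k$. With $P=C\otimes A_N$, $F=C\otimes B_N$ and $U=\bigotimes_kU_k$, define

$$T_z(U_1,\dots,U_n)=\Bigl(1-\sum_k\Pi_k\Bigr)U+\sum_k\Pi_k\,UZ_k.\tag{2}$$

Informally, $Z_k$ is applied before $U_k$ when $k$ is elected and the control lies in the range of $y_k$.

A *$z$-measurement* is a family of positive operators $Q_1,\dots,Q_n$ on $C\otimes\mathbb C^m$, for some $m\ge1$, with

$$\sum_kQ_k=1,\qquad y_kQ_k=0.$$

It is *projective* if all $Q_k$ are projections.

**Proposition 10.**

- (a) $T_z$ is a unitary process.
- (b) $T_z\otimes1_m$ is definable for some $m$ if and only if a projective $z$-measurement exists.
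- (c) $T_z$ is a QC-QC if and only if a $z$-measurement exists.

*Proof.* For unitaries $U_k$ with arbitrary environments, (2) equals

$$\Bigl(1-\sum_k\Pi_k+\sum_k\Pi_k\,U_kZ_kU_k^\dagger\Bigr)U.$$

The $\Pi_k$ are mutually orthogonal projections, and $\Pi_k$ commutes with the unitary $U_kZ_kU_k^\dagger$. This proves (a).

*Necessity in (b) and (c).* Identify both $P\otimes B_N$ and $F\otimes A_N$ with $C\otimes A_N\otimes B_N$. Then

$$\hat T_z=1+\sum_ky_k\otimes(Z_k-1)\otimes\nu_k,\qquad\alpha(x_k)=x_k\bigl(1+(\bar\omega-1)y_k\nu_k\bigr).$$

Choose $b$ that elects $k$ and $b'$ that does not. For every $E\in L(P)$,

$$\langle b|\alpha(x_k)E|b\rangle-\langle b'|\alpha(x_k)E|b'\rangle=(\bar\omega-1)\,x_ky_kE.\tag{3}$$

If $E=E_{\emptyset,k}$ belongs to a flow, the left side vanishes by (F1). Thus $(E_{\emptyset,k})_k$ is a $z$-measurement on $C\otimes A_N$, and it is projective if the flow is sharp. The same argument applies to $T_z\otimes1_m=T_{z\otimes1_m}$. Now use Theorem 2(1) and Lemma 7.

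*Sufficiency in (b).* Absorb $\mathbb C^m$ into $C$, and let $Q$ be a projective $z$-measurement on $C$. We describe a circuit.

On the range of $Q_j$, call slot $j$. Decompose its output according to its vote $k$. On the summand $(j,k)$, call all slots other than $j$ and $k$. The summands of degree $\{k\}$ now form the range of the projection

$$\Theta_k=\sum_{j\ne k}Q_j\otimes|k\rangle\langle k|_{B_j}\quad\text{on }C\otimes B_{N\setminus k}\otimes A_k.$$

Since $Q_ky_k=0$, we have $\Theta_k\Pi_k=(1-Q_k)y_k\otimes\nu_k=\Pi_k$. So $\Pi_kZ_k+\Theta_k-\Pi_k$ is a unitary on this range. Apply it, then call slot $k$.

On $F$, the projections $\Theta_k$ sum to $1$, so the final summands together form $F$. The circuit computes

$$\sum_k\bigl(\Pi_kUZ_k+(\Theta_k-\Pi_k)U\bigr),$$

which is (2).

*Sufficiency in (c).* Compressing by a unit vector of $\mathbb C^m$, we may assume $m=1$. Naimark dilation gives an isometry $J:C\to\tilde C$ and a projective measurement $\tilde Q$ with $J^\dagger\tilde Q_kJ=Q_k$. Put $\tilde y_k=Jy_kJ^\dagger$ and $\tilde z_k=1-\tilde y_k$.

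Then $\tilde y_k\tilde Q_k\tilde y_k=0$, so $\tilde y_k\tilde Q_k=0$. The circuit above therefore defines $T_{\tilde z}$. By (2),

$$T_{\tilde z}(U)\,J=J\,T_z(U).\tag{4}$$

Compressing (Q) by $J$ shows that $T_z$ is a QC-QC. ∎

### Proof of Theorem 3

Take $n=3$, $C=\mathbb C^2$, and the trine projections

$$z_k=|\psi_k\rangle\langle\psi_k|,\qquad\psi_k=\bigl(\cos\tfrac{2\pi k}3,\ \sin\tfrac{2\pi k}3\bigr).$$

Put $T=T_z$. Its slots are qubits and $\dim P=16$. Since $\sum_k\frac23z_k=1$, it is a unitary QC-QC by Proposition 10.

The measurement $(\frac23z_k)_k$ has the Naimark isometry $J=\sqrt{2/3}\sum_k|k\rangle\langle\psi_k|$ into $\mathbb C^3$. Add a fourth basis vector and assign it to $\tilde Q_1$. Identify $\mathbb C^4$ with $\mathbb C^2\otimes C$ so that $J\xi=|0\rangle\otimes\xi$. By (4), one initialised qubit suffices.

Now let $T'$ be definable and put $\varepsilon=\|\hat T'-\hat T\otimes1_m\|$. Take a sharp flow of $T'$ and write $Q_k=E_{\emptyset,k}$.

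The operators $\alpha(x_k)$ of the two processes differ by at most $2\varepsilon$. With $E=Q_k$, the left side of (3) vanishes for $T'$. It therefore has norm at most $4\varepsilon$ for $T\otimes1_m$. As $\omega=-1$, this gives $\|y_kQ_k\|\le2\varepsilon$.

Write $z_kQ_kz_k=z_k\otimes e_k$. Then $\|Q_k-z_k\otimes e_k\|\le4\varepsilon$. Since $\sum_kQ_k=1=\sum_k\frac23z_k$,

$$\Bigl\|\sum_kz_k\otimes(e_k-\tfrac23)\Bigr\|\le12\varepsilon.$$

For $\{i,j,k\}=\{1,2,3\}$, take the matrix element of this sum between unit vectors $\psi_i^\perp$ and $\psi_j^\perp$. Only the $k$-th term survives, and its coefficient has modulus $3/4$. Thus $\|e_k-\frac23\|\le16\varepsilon$, and

$$\|Q_k\|\le\tfrac23+20\varepsilon.$$

Some $Q_k$ is a nonzero projection, so $\varepsilon\ge1/60$. ∎

## 7. Proof of Theorem 4

We use Slofstra's theorem [10], in the operator form of Cleve and Mittal [11]. Given a finite binary linear system $\sum_{j\in I_i}w_j=c_i$, the following question is undecidable. Do there exist self-adjoint unitaries $w_j$ on some $\mathbb C^m$, $m\ge1$, such that for every $i$ the $w_j$ with $j\in I_i$ commute and have product $(-1)^{c_i}$?

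From such a system we compute 50 projections $z$. They always admit a $z$-measurement, and they admit a projective one exactly when the answer is yes. Proposition 10 then proves the theorem. Steps 1 and 2 are standard (compare [15]).

**Step 1: triple relations.** A relation $ww'w''=\pm1$ among self-adjoint unitaries forces them to commute. We allow repeated letters.

Introduce $o$ with $ooo=1$, so that $o=1$. Express commutation of $w,w'$ by $ww'w''=1$ with a new letter $w''$. Express $w_1\cdots w_\ell=\pm1$ using new partial products $p_j$, with $p_0=o$, by the relations $p_{j-1}w_jp_j=1$ and $p_\ell oo=\pm1$. This gives an equivalent system of triple relations.

**Step 2: projections.** For each relation $i$, introduce four unknown projections $e_{i,s}$, indexed by the $s\in\{\pm1\}^3$ with the required product. Impose $\sum_se_{i,s}=1$. Whenever position $a$ of relation $i$ and position $a'$ of relation $i'$ hold the same letter, also impose

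$$\sum_{s:\,s_a=1}e_{i,s}+\sum_{s:\,s_{a'}=-1}e_{i',s}=1.$$

Joint spectral projections turn a solution of Step 1 into a solution of these equations. Conversely, the operators $\sum_ss_ae_{i,s}$ give a well-defined solution of Step 1. Every equation has exactly four terms.

**Step 3: a system of fixed size.** Let $G$ have basis $|h,t\rangle$, where $h$ is an equation of Step 2 and $t\in\mathbb Z_4$ is a position in it. Choose three unitaries on $G$:

- $D$ is diagonal, with distinct roots of unity as entries;
- $p$ is a permutation whose cycles are the sets of positions holding the same unknown;
- $g|h,t\rangle=|h,t+1\rangle$.

For projections $X,Y$ on $G\otimes\mathbb C^m$, consider

$$X+Y=1,\qquad DXD^\dagger+Y=1,\qquad pXp^\dagger+Y=1,\qquad\sum_{t=0}^3g^tXg^{-t}=1.\tag{5}$$

The first three equations say that $Y=1-X$ and that $X$ commutes with $D$ and $p$. So $X$ is block diagonal, with one projection for each unknown of Step 2. The last equation imposes the equations of Step 2 on these blocks. Thus (5) is solvable in projections exactly when that system is.

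System (5) has ten terms. It always has the positive solution $X=\frac14$, $Y=\frac34$.

**Step 4: separating occurrences.** Treat each of the ten terms separately. If the term involves $X$, replace that occurrence by a new unknown $X''$ and add the equations $X+X'=1$ and $X'+X''=1$, with $X'$ also new. Do the same for terms involving $Y$.

The new system has 50 terms. It has the same solvability as (5), both in projections and in positive operators. No unknown occurs twice in one equation, and two distinct equations share at most one unknown.

**Step 5: the projections $z$.** Let $\mathcal E$ be the set of equations of Step 4, and put $C=\mathbb C^{\mathcal E}\otimes G$. Suppose the unknown $X_v$ occurs in equations $h_0,\dots,h_{\ell-1}$, conjugated by unitaries $u_0,\dots,u_{\ell-1}$ respectively. With $\zeta=e^{2\pi i/\ell}$, define isometries $J_{v,j}:G\to C$ and projections $z_{v,j}$ by

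$$J_{v,j}=\ell^{-1/2}\sum_{s=0}^{\ell-1}\zeta^{js}|h_s\rangle\otimes u_s,\qquad z_{v,j}=J_{v,j}J_{v,j}^\dagger\qquad(j\in\mathbb Z_\ell).$$

There are 50 such projections, and their entries are cyclotomic.

A positive operator supported in $z_{v,j}\otimes1_m$ has the form $J_{v,j}X_{v,j}J_{v,j}^\dagger$ with $X_{v,j}\ge0$. It is a projection exactly when $X_{v,j}$ is. So $z$-measurements correspond to positive solutions of

$$\sum_{v,j}J_{v,j}X_{v,j}J_{v,j}^\dagger=1.\tag{6}$$

For $s\ne s'$, only $v$ contributes to the block $(h_s,h_{s'})$, by Step 4. The off-diagonal blocks of (6) therefore say that

$$\sum_j\zeta^{j(s-s')}X_{v,j}=0\qquad(s\ne s').$$

By Fourier inversion, this holds exactly when $X_{v,j}$ is independent of $j$. The diagonal blocks of (6) are then exactly the equations of Step 4.

Hence a $z$-measurement always exists, and a projective one exists if and only if the original linear system has a finite-dimensional operator solution. The process $T_z$ is computable from that system and has cyclotomic entries. This proves Theorem 4. ∎
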